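\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\St}{\mathrm{St}}
\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\def\ge{\geqslant}
\def\le{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[]{Flatness of word maps over the Steinberg quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
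We study the composition of a word map on a simply connected semisimple group $G$ with the Steinberg map $G \to T/W$, in any characteristic. If $-1 \in W$, we show that it is flat and surjective for every nontrivial word, and for every word with general constants that is not conjugate to a product of constants. For these groups, this proves a strong form of a dichotomy proposed by Gordeev, Kunyavski\u\i\ and Plotkin, and it determines the largest dimension of the representation variety of a proper quotient of a free group. For the other groups we obtain partial results.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $G$ be a simply connected semisimple group of rank $r$ over an algebraically closed field $\kk$. Let $T$ be a maximal torus, $W$ be the Weyl group and $\St: G \to T/W \cong \mathbb A^r$ be the Steinberg map. Its fibers are the Steinberg fibers.

Let $F(x)$, $F(y)$ and $F(x, y)$ be the free groups on $x=(x_1, \dots, x_d)$, on $y=(y_1, \dots, y_s)$ and on both sets of letters. We allow $s=0$. A word $w \in F(x, y)$ and a tuple of constants $\s \in G^s$ define a map
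$$w_\s: G^d \to G, \qquad g \mapsto w(g, \s).$$
For $s=0$ this is the usual word map, which we denote by $w$.

\subsection{} Borel \cite{Bo} proved that every nontrivial word map is dominant. Two questions arise from this theorem.

The first one concerns the special fibers. Bandman and Zarhin \cite{BZ} showed that $\St \circ w$ is surjective for $SL_2$. Gordeev, Kunyavski\u\i\ and Plotkin \cite{GKP1}, \cite{GKP3} extended this to the groups without factors of type $A_n$ ($n \ge 2$), $D_{2n+1}$, $E_6$, that is, to the groups with $-1 \in W$. The argument passes to a subgroup of type $A_1^r$, and gives no upper bound for the size of the fibers. Such bounds are known for the commutator on $SL_n$ \cite{LL}, and for a fixed word as the group varies \cite{LS}; see also \cite{BG}. For a fixed group, one would like a sharp bound that is valid for all words.

The second one concerns constants. If $w$ is conjugate into $F(y)$, then $\St \circ w_\s$ is constant for every $\s$. In \cite[Section 5]{GKP2} it is proposed that Borel's theorem should be replaced by a dichotomy: either $\St \circ w_\s$ is always constant, or it is dominant for general $\s$. Dominance is proved in \cite{GKP1} for words in which each constant is inserted once. Words with a single constant are studied in \cite{GKP2} and \cite{Si}, and lower bounds for the dimension of the image of $w_\s$ are given in \cite{AS}.

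\subsection{} In this paper we answer both questions for the groups with $-1 \in W$. These include the simple groups of type $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$ and $E_8$. We prove that if $w$ is not conjugate into $F(y)$, then for general $\s$ the map $\St \circ w_\s$ is {\it flat and surjective}. In other words, the inverse image of every Steinberg fiber is a nonempty complete intersection of codimension $r$. See Theorem \ref{main}.

It follows that a nontrivial word map on such a group is flat over the set of regular elements. It also follows that the representation variety of any proper quotient of $F(x)$ has codimension at least $r$ in $G^d$, and this bound is attained (Corollary \ref{fib}). As an application, we improve the lower bound of \cite{GHSSV} for the girth of random Cayley graphs by a factor of $r$ (Corollary \ref{girth}).

For the remaining groups our results are partial. We prove flatness after keeping one fundamental character from each dual pair. We prove that $\St \circ w_\s$ is surjective for positive words with arbitrary constants (Corollary \ref{pos}), and for two further classes of words with general constants (Theorem \ref{surj}). One of these classes contains the words with each constant inserted once. We do not settle the case of an arbitrary word in types $A_n$ ($n \ge 2$), $D_{2n+1}$ and $E_6$.

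\subsection{} The proof takes place at infinity. The boundary of a Steinberg fiber in the wonderful compactification does not depend on the fiber \cite{H}, and it can be studied by proper intersections \cite{HT}, \cite{Sp}. We show that the inverse images of the Steinberg fibers under a word map also degenerate into one fixed variety, and we bound its dimension by a computation in the flag variety.

Several ingredients are standard. We use asymptotic cones as in \cite{BK}. The cone of $G$ is a model of Vinberg's asymptotic semigroup \cite{Vi}, and we compute it by specialization from the loop group, following Springer \cite{Sp}. The leading term of a word with constants is a product of matrix coefficients, as in the study of mixed identities \cite{To}. Deducing solvability from the absence of excess solutions at infinity is a classical method for inverse eigenvalue problems \cite{Fr}.

\subsection{} The paper is organized as follows. In section 1 we degenerate $G$ to a cone. In section 2 we factor the fundamental characters of a word on this cone and give a criterion for flatness and for surjectivity. The main theorem is proved in section 3. Section 4 treats surjectivity in arbitrary type. Section 5 contains the applications and explains where the method stops.

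\section{A degeneration of $G$}

\subsection{} Fix opposite Borel subgroups $B$, $B^-$ containing $T$. Let $(\alpha_i)_{i \in S}$ be the simple roots, $(\omega_i)_{i \in S}$ be the fundamental weights and $2\rho^\vee$ be the sum of the positive coroots. Let $l$ be the length function on $W$ and $w_0$ be the longest element. For $v \in W$, let $\supp(v) \subset S$ be the set of indices that occur in a reduced expression of $v$. Define an involution $i \mapsto i^*$ of $S$ by $\omega_{i^*}=-w_0 \omega_i$. It is trivial if and only if $-1 \in W$.

Let $\rho_i: G \to GL(V_i)$ be the simple module of highest weight $\omega_i$ and $\chi_i$ be its character. By \cite[Section 6]{St}, we may identify $\St$ with $(\chi_i)_{i \in S}$. For $J \subset S$, set
$$\St_J=(\chi_i)_{i \in J}: G \to \mathbb A^J.$$

We fix $G$-invariant perfect pairings between $V_{i^*}$ and $V_i$. They give transposition maps $\End(V_{i^*}) \to \End(V_i)$, and ${}^t\rho_{i^*}(g)=\rho_i(g^{-1})$.

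\subsection{}\label{deg} Let $\cB$ be the variety of Borel subgroups. We write $g \cdot B'=g B' g^{-1}$. Any $B' \in \cB$ stabilizes a unique line $\ell_i(B')$ and a unique hyperplane $H_i(B')$ in $V_i$. The hyperplane $H_i(B')$ is the annihilator of $\ell_{i^*}(B')$. We call a pair $(B', B'')$ {\it $i$-degenerate} if $\ell_i(B'') \subset H_i(B')$. Thus

(1) $(B', B'')$ is $i$-degenerate if and only if $(B'', B')$ is $i^*$-degenerate.

For $v \in W$, let $\cO_v \subset \cB \times \cB$ be the $G$-orbit of $(B, v \cdot B)$. Its codimension is $l(w_0 v)$. The line $\ell_i(v \cdot B)$ has weight $v \omega_i$, and $H_i(B)$ is the sum of the weight spaces of weight different from $w_0 \omega_i$. Therefore

(2) the pairs in $\cO_v$ are $i$-degenerate if and only if $i \in \supp(w_0 v)$.

In particular, two Borel subgroups are opposite if and only if the pair is $i$-degenerate for no $i$.

\subsection{} Set $E=\prod_{i \in S} \End(V_i)$ and $\iota=(\rho_i): G \to E$. This is a homomorphism into $\prod_i SL(V_i)$ with finite kernel, so $\iota$ is a finite morphism. Let $h_i=\langle \omega_i, 2\rho^\vee \rangle$. Then $h_i=h_{i^*}>0$. We let $\kk^\times$ act on $E$ by
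$$t \cdot (A_i)_{i \in S}=(t^{h_i} A_i)_{i \in S},$$
and diagonally on the powers of $E$.

Let $\cY$ be the variety of triples $(B', B'', A) \in \cB \times \cB \times E$ such that
$$A_i(H_i(B'))=0 \quad \text{and} \quad A_i(V_i) \subset \ell_i(B'') \qquad \text{for all } i \in S.$$
It is a direct sum of $r$ line bundles over $\cB \times \cB$, so $\dim \cY=\dim G$. Let $\cA$ be the image of $\cY$ in $E$. It is closed and stable under $\kk^\times$.

Let $\cX_d$ be the closure in $E^d \times \mathbb A^1$ of the set $\{(t \cdot \iota(g), t); g \in G^d, t \in \kk^\times\}$. This set is closed in $E^d \times \kk^\times$. The variety $\cX_d$ is irreducible of dimension $d \dim G+1$.

\begin{prop}\label{limit}
The fiber of $\cX_d$ over $t=0$ is $\cA^d$.
\end{prop}

Let $L=\kk((\e))$ and $\fo=\kk[[\e]]$. Let $\Pi_i \in \End(V_i)$ be the projection onto $\ell_i(B)$ with kernel $H_i(B^-)$.

To show that the fiber is contained in $\cA^d$, we may assume that $d=1$. A point $A$ of the fiber is the value at $\e=0$ of $t \cdot \iota(g)$ for some $g \in G(L)$ and some $t \in L^\times$ of valuation $m>0$. By the Cartan decomposition, $g=k_1 \lambda(\e)^{-1} k_2$ with $k_1, k_2 \in G(\fo)$ and $\lambda$ a dominant cocharacter. Since the limit exists,
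$$n_j:=m h_j-\langle \omega_j, \lambda \rangle \ge 0 \qquad \text{for all } j \in S.$$
Notice that $2m\rho^\vee-\lambda=\sum_j n_j \alpha_j^\vee$. If $n_i>0$, then $A_i=0$. If $n_i=0$, then
$$\langle \alpha_i, \lambda \rangle=2m-\sum_{j \neq i} n_j \langle \alpha_i, \alpha_j^\vee \rangle \ge 2m>0.$$
Every weight $\mu \neq \omega_i$ of $V_i$ satisfies $\mu \le \omega_i-\alpha_i$, so in this case $\langle \mu, \lambda \rangle<\langle \omega_i, \lambda \rangle$. Thus in both cases $A_i$ is a scalar multiple of $\rho_i(\bar k_1) \Pi_i \rho_i(\bar k_2)$, where $\bar k_1, \bar k_2 \in G$ are the reductions modulo $\e$. Hence $(\bar k_2^{-1} \cdot B^-, \bar k_1 \cdot B, A) \in \cY$.

Conversely, take $t=\e$ and $g=k_1 z \, (2\rho^\vee)(\e)^{-1} k_2$ with $k_1, k_2 \in G$ and $z \in T$. The limit of $t \cdot \iota(g)$ is $(\omega_i(z) \rho_i(k_1) \Pi_i \rho_i(k_2))_{i \in S}$. The scalars $\omega_i(z)$ may be chosen freely in $\kk^\times$, so these limits are dense in $\cA$. The same $t$ serves for all $d$ coordinates. So the fiber contains a dense subset of $\cA^d$, and hence all of it. \qed

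\begin{lem}\label{cone}
Let $Z \subset \cA^d \times G^s$ be closed and irreducible, with $d, s \ge 0$. Let $\mathcal P$ be a set of polynomials on $E^{d+s}$, each homogeneous of positive weight for $\kk^\times$. Suppose that each of them is constant on the image of $Z$. Then
$$\dim Z \le \dim \{A \in \cA^{d+s}; P(A)=0 \text{ for all } P \in \mathcal P\}.$$
\end{lem}

The image $Z'$ of $Z$ in $E^{d+s}$ is closed, irreducible and of the same dimension as $Z$. Let $\tilde Z$ be the closure of $\{(t \cdot z, t); z \in Z', t \in \kk^\times\}$ and $Z_0$ be its fiber over $t=0$. Since the weights $h_i$ are positive, $0 \in Z_0$. By Krull's principal ideal theorem, $\dim Z_0=\dim \tilde Z-1=\dim Z$. By Proposition \ref{limit}, $Z_0 \subset \cA^{d+s}$. If $P \in \mathcal P$ has weight $m$ and takes the value $c$ on $Z'$, then $P=c t^m$ on $\tilde Z$. So $P$ vanishes on $Z_0$. \qed

\section{Word maps at infinity}

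\subsection{} Let $\Lambda=\{x_1^{\pm 1}, \dots, x_d^{\pm 1}\}$. In this section we consider an expression
$$f=a_1 c_1 a_2 c_2 \cdots a_N c_N, \qquad N \ge 1, \quad a_j \in \Lambda, \quad c_j \in G,$$
and the map $f: G^d \to G$ that it defines. We set $a_{N+1}=a_1$. The expression need not be reduced.

For $A=(A_{p, i}) \in E^d$ and $a \in \Lambda$, define $A_{a, i} \in \End(V_i)$ by
$$A_{a, i}=\begin{cases} A_{p, i}, & \text{if } a=x_p, \\ {}^tA_{p, i^*}, & \text{if } a=x_p^{-1}. \end{cases}$$
Set
$$P_i(A)=\tr \bigl(A_{a_1, i} \, \rho_i(c_1) \cdots A_{a_N, i} \, \rho_i(c_N)\bigr).$$
This polynomial is homogeneous of weight $N h_i$, and $P_i(\iota(g))=\chi_i(f(g))$ for $g \in G^d$. For $J \subset S$, set
$$\cN_J(f)=\{A \in \cA^d; P_i(A)=0 \text{ for all } i \in J\}.$$

\subsection{} A point of $\cY^d$ consists of $2d$ Borel subgroups and an element $A \in E^d$. We index the two Borel subgroups $(B', B'')$ of the $p$-th factor as $(B_{x_p^{-1}}, B_{x_p})$. Transposition interchanges their roles. So for every $a \in \Lambda$ and $i \in S$,
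$$A_{a, i}(H_i(B_{a^{-1}}))=0, \qquad A_{a, i}(V_i) \subset \ell_i(B_a).$$

\begin{lem}\label{factor}
Let $((B_a)_{a \in \Lambda}, A) \in \cY^d$ and $i \in S$. Then $P_i(A)=0$ if and only if there exists $j$ for which one of the following holds:

(1) $A_{a_j, i}=0$;

(2) the pair $(B_{a_j^{-1}}, \, c_j \cdot B_{a_{j+1}})$ is $i$-degenerate.
\end{lem}

Suppose that (1) fails for all $j$. Then $A_{a_j, i}=v_j \otimes \phi_j$, where $v_j$ spans $\ell_i(B_{a_j})$ and $\phi_j$ is a linear form with kernel $H_i(B_{a_j^{-1}})$. Hence $P_i(A)=\prod_j \phi_j(c_j v_{j+1})$. The $j$-th factor vanishes exactly when (2) holds. \qed

\begin{prop}\label{crit}
Let $J \subset S$.

(1) If $\cN_J(f)$ has a nonempty open subset of dimension at most $d \dim G-|J|$, then $\St_J \circ f$ is surjective.

(2) If $\dim \cN_J(f) \le d \dim G-|J|$, then $\St_J \circ f$ is flat and surjective.
\end{prop}

(1) Let $A$ be a point of the given open subset and let $(b_i) \in \mathbb A^J$. By Proposition \ref{limit}, $(A, 0) \in \cX_d$. Consider the closed subset of $\cX_d$ defined by the equations
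$$P_i=b_i t^{N h_i}, \qquad i \in J.$$
It contains $(A, 0)$. Let $Y$ be an irreducible component through this point. Then $\dim Y \ge d \dim G+1-|J|$. If $t$ vanished on $Y$, then $Y$ would be an irreducible subset of $\cN_J(f)$ that meets the given open subset. This contradicts the bound on the dimension. So $Y$ contains a point $(t \cdot \iota(g), t)$ with $t \neq 0$. By homogeneity, $\chi_i(f(g))=b_i$ for all $i \in J$.

(2) Since $0 \in \cN_J(f)$, the map is surjective by (1). Let $Z$ be an irreducible component of a fiber. The polynomials $P_i$, $i \in J$, are constant on $\iota(Z)$. By Lemma \ref{cone}, $\dim Z \le d \dim G-|J|$. The opposite inequality is automatic. A morphism of smooth varieties whose fibers all have the expected dimension is flat \cite[Theorem 23.1]{Ma}. \qed

\section{Main result}

\subsection{} We call $J \subset S$ {\it admissible} if there is no $i \in J$ with $i^* \in J$ and $i^* \neq i$. The set $S$ itself is admissible exactly when $-1 \in W$.

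\begin{thm}\label{main}
Let $w \in F(x, y)$ be a word that is not conjugate to an element of $F(y)$, and let $J \subset S$ be admissible. Then there is a dense open subset $\Omega \subset G^s$ such that $\St_J \circ w_\s: G^d \to \mathbb A^J$ is flat and surjective for all $\s \in \Omega$.

In particular, if $-1 \in W$, then $\St \circ w_\s$ is flat and surjective for general $\s$, and $\St \circ w$ is flat and surjective for every nontrivial $w \in F(x)$.
\end{thm}

The proof will be given in \S\ref{pf}. By Lemma \ref{factor}, we have to intersect divisors in a product of flag varieties. These divisors are not in general position. Lemma \ref{hyp} below shows that they still meet properly, provided that they come from different fundamental weights. Admissibility guarantees this in Proposition \ref{null}. The constants are then handled by sending them to infinity as well.

\begin{lem}\label{hyp}
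Let $I \subset S$, and for each $i \in I$ let $H_i$ be any hyperplane of $V_i$. Then
$$\{B' \in \cB; \ell_i(B') \subset H_i \text{ for all } i \in I\}$$
has codimension at least $|I|$ in $\cB$.
\end{lem}

The tuples $(H_i)_{i \in I}$ form a projective variety. Since $\cB$ is complete, the tuples for which the statement fails form a closed subset, by semicontinuity of fiber dimension. This subset is $G$-stable. If it is nonempty, then by the Borel fixed point theorem it contains a $B$-fixed tuple. The only such tuple is $(H_i(B))_{i \in I}$.

For this tuple, by \ref{deg} (2), the set in question is the union of the Schubert cells indexed by the $v \in W$ with $I \subset \supp(w_0 v)$. Such a cell has codimension $l(w_0 v) \ge |I|$. So the statement holds for this tuple, a contradiction. \qed

\begin{prop}\label{null}
Let $f=a_1 c_1 \cdots a_N c_N$ and $J \subset S$. Assume one of the following:

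(a) $J$ is admissible and $a_{j+1} \neq a_j^{-1}$ for $1 \le j \le N$;

(b) all the $a_j$ belong to $\{x_1, \dots, x_d\}$.

\noindent Then $\dim \cN_J(f) \le d \dim G-|J|$.
\end{prop}

It suffices to show that the inverse image of $\cN_J(f)$ in $\cY^d$ has codimension at least $|J|$. By Lemma \ref{factor}, it is a finite union of sets of the following kind. We have $J=J_1 \sqcup J_2$ and an index $j(i)$ for each $i \in J$. We impose condition (1) of that lemma for $i \in J_1$ and condition (2) for $i \in J_2$, with $j=j(i)$.

The variety $\cY^d$ is a direct sum of line bundles over $\cB^\Lambda$, indexed by the pairs $(p, i)$. The condition for $i \in J_1$ says that one coordinate vanishes. This coordinate is $(p, i)$ if $a_{j(i)}=x_p$, and $(p, i^*)$ if $a_{j(i)}=x_p^{-1}$. Under either assumption, different elements of $J_1$ give different coordinates. So these conditions define a subbundle of corank $|J_1|$.

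It remains to show that the conditions for $J_2$ have codimension at least $|J_2|$ in $\cB^\Lambda$. Order $\Lambda$ totally so that all the $x_p^{-1}$ precede all the $x_p$. Let $i \in J_2$, and write $a=a_{j(i)}^{-1}$, $b=a_{j(i)+1}$ and $c=c_{j(i)}$. Under either assumption, $a \neq b$. By \ref{deg} (1), the condition for $i$ can be written in two ways:
$$\ell_i(B_b) \subset c^{-1} H_i(B_a) \qquad \Longleftrightarrow \qquad \ell_{i^*}(B_a) \subset c \, H_{i^*}(B_b).$$
If $b$ comes after $a$, we use the first form, attach the condition to $b$ and set $i'=i$. Otherwise we use the second form, attach the condition to $a$ and set $i'=i^*$. The map $i \mapsto i'$ is injective on $J_2$. In case (a) this holds because $J$ is admissible, and in case (b) because $i'=i$ for all $i$.

Now choose the Borel subgroups $B_e$, $e \in \Lambda$, one at a time in increasing order. Once the earlier ones are fixed, each condition attached to $e$ says that $\ell_{i'}(B_e)$ lies in a given hyperplane of $V_{i'}$, and the indices $i'$ are distinct. By Lemma \ref{hyp}, these conditions have codimension at least their number. Summing over $e$ gives the bound $|J_2|$. \qed

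\subsection{Proof of Theorem \ref{main}}\label{pf} Conjugating $w$ does not change $\St_J \circ w_\s$. So we may assume that $w$ is cyclically reduced and begins with a letter of $\Lambda$.

First regard all $d+s$ letters as variables, with all constants equal to $1$. We obtain polynomials $P_i$ on $E^{d+s}$ and a subset $\cN_J(w) \subset \cA^{d+s}$. Since $w$ is cyclically reduced, Proposition \ref{null} (a) applies and gives
$$\dim \cN_J(w) \le (d+s) \dim G-|J|.$$
Set
$$Z=\{(A, \s) \in \cA^d \times G^s; P_i(A, \iota(\s))=0 \text{ for all } i \in J\}.$$
By Lemma \ref{cone}, applied to each component, $\dim Z \le (d+s) \dim G-|J|$. So there is a dense open subset $\Omega \subset G^s$ over which the fibers of $Z$ have dimension at most $d \dim G-|J|$. The fiber over $\s$ is $\cN_J(w_\s)$. The theorem now follows from Proposition \ref{crit} (2). \qed

\medskip

For positive words, no assumption on the group or on the constants is needed.

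\begin{cor}\label{pos}
Let $G$ be of any type and let $f=x_{p_1} c_1 \cdots x_{p_N} c_N$, with $N \ge 1$ and arbitrary $c_1, \dots, c_N \in G$. Then $\St \circ f$ is flat and surjective.
\end{cor}

This follows from Proposition \ref{null} (b) with $J=S$ and Proposition \ref{crit} (2). \qed

\section{Surjectivity in arbitrary type}

\subsection{} Let $w \in F(x, y)$ be a word that is not conjugate into $F(y)$. After conjugation, we may write it in cyclically reduced form as
$$w=a_1 u_1 a_2 u_2 \cdots a_N u_N, \qquad a_j \in \Lambda, \quad u_j \in F(y),$$
where $u_j \neq 1$ whenever $a_{j+1}=a_j^{-1}$. We call the triples $(a_j, u_j, a_{j+1})$ the {\it turns} of $w$. Equal triples are regarded as the same turn. A turn $(a, u, b)$ is {\it one-sided} if $b \neq a^{-1}$ and $(b^{-1}, u^{-1}, a^{-1})$ is not a turn of $w$.

\begin{thm}\label{surj}
Let $G$ be of any type and $w$ be as above. Assume one of the following:

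(a) for some $m$, the word $w$ contains exactly one letter equal to $y_m$ or $y_m^{-1}$;

(b) $w$ has a one-sided turn.

\noindent Then $\St \circ w_\s$ is surjective for all $\s$ in a dense open subset of $G^s$.
\end{thm}

Let $\tau=(a, u, b)$ be the turn containing $y_m^{\pm 1}$ in case (a), and a one-sided turn in case (b). Set $M=G^s \times \cB^\Lambda$. For each turn $\tau'=(a', u', b')$, define
$$\pi_{\tau'}: M \to \cB \times \cB, \qquad (\s, (B_e)) \mapsto (B_{a'^{-1}}, \, u'(\s) \cdot B_{b'}).$$
Let $M^\circ$ be the open subset of $M$ on which $\pi_{\tau'}$ is a pair of opposite Borel subgroups for every turn $\tau' \neq \tau$.

Let $C \subset \cB \times \cB$ be the set of pairs that are $i$-degenerate for all $i \in S$. By \ref{deg} (2), $C$ has codimension $r$. Fix an irreducible component $C'$ of $C$. It is the closure of an orbit $\cO_v$, so it contains the diagonal. Set $I=\pi_\tau^{-1}(C')$. We check the following.

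(c) The set $\pi_\tau^{-1}(C)$ has codimension $r$ in $M$. The set $I$ is irreducible and maps onto $G^s$.

If $b \neq a^{-1}$, then replacing $B_b$ by $u(\s) \cdot B_b$ is an automorphism of $M$ over $G^s$ that turns $\pi_\tau$ into a projection. So (c) is clear in this case.

If $b=a^{-1}$, then we are in case (a), and we may use $g=u(\s)$ in place of $\s_m$ as a coordinate on $G^s$. For any $v \in W$, the set $\{(g, B'); (B', g \cdot B') \in \overline{\cO_v}\}$ is a bundle over $\cB$ with fiber $\overline{B v B}$. So it is irreducible of codimension $l(w_0 v)$. It maps onto $G$, since every $g$ lies in some Borel subgroup. This proves (c).

(d) $I \cap M^\circ \neq \emptyset$.

Since $I$ is irreducible, we may treat each turn $\tau'=(a', u', b') \neq \tau$ separately. Since $C'$ contains the diagonal, it suffices to find a point of $M$ at which
\[\tag{$*$} B_{a^{-1}}=u(\s) \cdot B_b\]
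and $\pi_{\tau'}$ is a pair of opposite Borel subgroups. We will use the following consequence of Borel's theorem \cite{Bo}: if $1 \neq z \in F(y)$, then $z(\s) \in B w_0 B$ for some $\s$, and then $B$ and $z(\s) \cdot B$ are opposite.

In case (a), first choose a point at which $\pi_{\tau'}$ is an opposite pair. This is clearly possible if $b' \neq a'^{-1}$. Otherwise $u' \neq 1$, and we take $z=u'$. Then change $\s_m$ so that $(*)$ holds. This does not affect $\pi_{\tau'}$, because $u'$ does not involve $y_m$.

In case (b), we have $a^{-1} \neq b$. Use $(*)$ to eliminate $B_{a^{-1}}$. Then $\pi_{\tau'}$ is conjugate to a pair $(B_e, z(\s) \cdot B_{e'})$ with $e, e' \in \Lambda-\{a^{-1}\}$ and $z \in F(y)$. If $e \neq e'$, then this pair can be made opposite. If $e=e'$, then there are three possibilities.

If $a'^{-1}=b'$, then $z$ is conjugate to $u'$, and $u' \neq 1$.

If $(a'^{-1}, b')=(a^{-1}, b)$, then $z=u^{-1} u'$, and $z \neq 1$ because $\tau' \neq \tau$.

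If $(a'^{-1}, b')=(b, a^{-1})$, then $z=u' u$, and $z \neq 1$ because $\tau$ is one-sided.

\noindent So $z \neq 1$, and again the pair can be made opposite. This proves (d).

By (c) and (d), $I \cap M^\circ$ dominates $G^s$. Hence for $\s$ in a dense open subset, the fiber $D_\s$ of $\pi_\tau^{-1}(C) \cap M^\circ$ over $\s$ is nonempty and has dimension at most $2d \dim \cB-r$. Fix such a $\s$. Let $U$ be the open subset of $\cA^d$ on which all the $A_{p, i}$ are nonzero and
$$A_{a', i} \, \rho_i(u'(\s)) \, A_{b', i} \neq 0 \qquad \text{for all } i \in S \text{ and all turns } (a', u', b') \neq \tau.$$
By Lemma \ref{factor}, $\cN_S(w_\s) \cap U$ is the image of the set of points of $\cY^d$ that lie over $D_\s$ and have all coordinates nonzero. So it is nonempty, and its dimension is at most $2d \dim \cB-r+dr=d \dim G-r$. The theorem follows from Proposition \ref{crit} (1). \qed

\begin{cor}\label{ordinary}
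Let $G$ be of any type and $w$ be a word without constants. Suppose that $w$ has a one-sided turn for some division of its letters into $x$'s and $y$'s. Then the image of $w$ contains every regular semisimple element of $G$.
\end{cor}

By Theorem \ref{surj}, the image meets every Steinberg fiber. It is stable under conjugation, and the Steinberg fiber of a regular semisimple element is a single conjugacy class. \qed

\begin{rmk*}
Such words exist in every nontrivial normal subgroup $R$ of the free group on $x_1, y_1$, and hence in every term of the derived series. To see this, take $1 \neq z \in R$. Replacing $z$ by a power, or by $z x_1^m z x_1^{-m}$ with $m$ large, we may assume that its cyclically reduced form contains $x_1 x_1$. After conjugation, $z$ begins and ends with $x_1$. For $m$ larger than the length of $z$, the word $z y_1^m z y_1^{-m} \in R$ has the one-sided turn $(x_1, y_1^m, x_1)$.
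\end{rmk*}

\section{Further discussions}

\subsection{} Let $r_0$ be the number of orbits of $i \mapsto i^*$ on $S$. This is the largest size of an admissible subset. We have $r_0=r$ if $-1 \in W$. In types $A_n$, $D_{2n+1}$ and $E_6$, the value of $r_0$ is $\lceil n/2 \rceil$, $2n$ and $4$ respectively.

\begin{cor}\label{fib}
Let $1 \neq w \in F(x)$.

(1) If $g \in G$ has conjugacy class $K$, then $\dim w^{-1}(g) \le d \dim G-r_0-\dim K$.

(2) If $-1 \in W$, then $w: G^d \to G$ is flat over the set of regular elements of $G$.

(3) If $\Gamma$ is a proper quotient of $F(x)$, then $\dim \Hom(\Gamma, G) \le d \dim G-r_0$. If $-1 \in W$, then equality holds for some $\Gamma$.
\end{cor}

(1) Let $J$ be admissible with $|J|=r_0$. The set $w^{-1}(K)$ lies in a fiber of $\St_J \circ w$. By Theorem \ref{main}, its dimension is at most $d \dim G-r_0$. All the fibers of $w^{-1}(K) \to K$ are conjugate, which gives (1).

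(2) The regular elements form an open set, and for these $\dim K=\dim G-r$. By (1), every nonempty fiber over this set has pure dimension $(d-1) \dim G$. Now apply \cite[Theorem 23.1]{Ma}.

(3) Apply (1) to a nontrivial relation of $\Gamma$ and $g=1$. For the equality, take a regular element of $T$ of finite order $m$, with conjugacy class $K$. Let $\Gamma$ be defined by the single relation $x_1^m=1$. Then $\Hom(\Gamma, G)$ contains $K \times G^{d-1}$, which has dimension $d \dim G-r$. \qed

\subsection{} Fix an irreducible root system and $d \ge 2$. Let $G(\mathbb F_q)$ be the split simply connected group of this type. The {\it girth} of a $d$-tuple in a group is the length of the shortest nontrivial relation that it satisfies. It is shown in \cite{GHSSV} that a random tuple has girth at least $(1-o(1)) \log_{2d-1} q$, with probability tending to $1$ as $q \to \infty$.

\begin{cor}\label{girth}
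Let $\delta>0$. With probability tending to $1$ as $q \to \infty$, a uniformly random $d$-tuple in $G(\mathbb F_q)$ has girth at least $(r_0-\delta) \log_{2d-1} q$. The same holds in the quotient of $G(\mathbb F_q)$ by its center.
\end{cor}

Embed the Chevalley group scheme into some $SL_m$ over $\mathbb Z$. Below, $C_1, C_2, C_3$ depend only on $d$ and the root system. Let $w \neq 1$ have length at most $n$ and let $z$ be a central element. Then $w^{-1}(z)$ is defined in $\mathbb A^{dm^2}$ by equations of degree at most $C_1 n$. By B\'ezout's inequality, the degrees of its components add up to at most $(C_1 n)^{dm^2}$. A variety of dimension $e$ and degree $D$ has at most $D q^e$ points over $\mathbb F_q$. So by Corollary \ref{fib} (1), the probability that $w$ takes the value $z$ is at most $C_2 n^{dm^2} q^{-r_0}$.

Summing over $w$ and $z$, the probability that some nontrivial word of length at most $n$ takes a central value is at most $C_3 n^{dm^2} (2d-1)^n q^{-r_0}$. This tends to $0$ for $n=\lfloor (r_0-\delta) \log_{2d-1} q \rfloor$. \qed

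\subsection{} Finally, we explain why admissibility cannot be dropped from Proposition \ref{null} (a). Let $w \in F(x)$ be cyclically reduced and contain both $ab$ and $b^{-1} a^{-1}$ for some $a, b \in \Lambda$. If $(B_{a^{-1}}, B_b)$ is $i$-degenerate, then both $P_i$ and $P_{i^*}$ vanish, by Lemma \ref{factor} and \ref{deg} (1). Imposing this for one $i$ in each orbit, we see that $\cN_S(w)$ has codimension at most $r_0$ in $\cA^d$.

So if $-1 \notin W$, the leading terms of the characters do not give flatness for such a word. They say nothing against it either. We do not know whether $\St \circ w$ is flat, or even surjective, for every nontrivial word on $SL_3$.

\end{document}
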